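\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\x}{\vec{x}}
\newcommand{\z}{\vec{z}}
\newcommand{\s}{\vec{s}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A reasonable explanation for the ubiquitousness of quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that sets $S_t\subseteq\N^d$ are built by boolean operations and quantifiers from linear inequalities whose coefficients are polynomials in $t$. Woods proved that the generating function, the cardinality, and suitably chosen elements of $S_t$ depend on $t$ in an eventually quasi-polynomial way, provided that there are no quantifiers or that the normal vectors are constant. Bogart, Goodrick, and Woods removed the proviso.

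We give a short proof of the unrestricted theorem from first principles. Multiplying the generating function by suitable binomials $1-\z^{\vec v}$ cancels every term except those near the vertices of a hyperplane arrangement. Doing this once, writing the surviving exponents in base $t$, and doing it again leaves a bounded number of terms. No decomposition into polyhedra or cones is made, and no theorem about lattice points or Presburger arithmetic is assumed.

\bigskip\noindent\textbf{Keywords:} finite differences, parametric Presburger arithmetic, quasi-polynomials, rational generating functions
\end{abstract}

\section{Earlier Explanations}\label{sec1}

In this section, we recall the main theorem of Woods \cite{W14} and the existing proofs. Section \ref{sec2} introduces our method with two examples and states the tools it needs. Section \ref{sec3} states the results, and Section \ref{sec4} proves everything. Throughout, $\N=\{0,1,2,\ldots\}$, vectors are in bold, and $\z^{\s}=z_1^{s_1}\cdots z_d^{s_d}$. The \emph{generating function} of $S\subseteq\Z^d$ is the formal series $f(S)=\sum_{\s\in S}\z^{\s}$. Any such series can be multiplied by a Laurent polynomial.

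\subsection{The theorem}

\begin{definition}
A function on $\N$ is an \emph{eventual quasi-polynomial} if, for some $m$, it agrees for large $t$ with a polynomial on each residue class modulo $m$. Sets $S_t\subseteq\N^d$ form a \emph{parametric Presburger family} if they are defined by a single formula, made from inequalities $\vec a(t)\cdot\x\le b(t)$ with $\vec a\in\Z[t]^d$ and $b\in\Z[t]$ by boolean operations and quantifiers over $\N$. The parameter $t$ is never quantified.
\end{definition}

Woods considers six properties of a family. Below, an \emph{EQP point} is a function $\N\to\N^d$ whose coordinates are eventual quasi-polynomials.

\begin{description}
\item[Property 1:] The condition $S_t\ne\emptyset$ is eventually periodic in $t$.
\item[Property 2:] The condition $\abs{S_t}<\infty$ is eventually periodic, and where it holds, $\abs{S_t}$ agrees with an eventual quasi-polynomial.
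\item[Property 3:] Property 1 holds, and some EQP point lies in $S_t$ whenever $S_t\neq\emptyset$.
\item[Property 3a:] For each nonzero $\vec c\in\Z^d$, the condition that $\vec c\cdot\x$ has a maximum on $S_t$ is eventually periodic. Where it holds, some EQP point of $S_t$ attains the maximum.
\item[Property 3b:] For each $k$, the condition $\abs{S_t}\ge k$ is eventually periodic. There are $k$ EQP points that are distinct elements of $S_t$ wherever it holds.
\item[Property 4:] For some $m$, and for large $t$ in each residue class modulo $m$,
\[
f(S_t)=\frac{\alpha_1\z^{\vec q_1(t)}+\cdots+\alpha_n\z^{\vec q_n(t)}}{(1-\z^{\vec b_1(t)})\cdots(1-\z^{\vec b_k(t)})}.
\]
Here the $\alpha_j$ are rational constants, the $\vec q_j$ and $\vec b_i$ are vectors of polynomials taking integer values on the class, and each $\vec b_i(t)$ is lexicographically positive. All of these data may depend on the class.
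\end{description}

The restriction to large $t$ in Property 4 is tacit in \cite{W14} and explicit in \cite{BGW}.

\begin{theorem}[Theorem 3.5 of \cite{W14}]\label{thm:woods}
All six properties hold for a parametric Presburger family if \textup{(a)} its formula has no quantifiers, or \textup{(b)} the vectors $\vec a$ in its formula do not depend on $t$.
\end{theorem}

Woods conjectured that neither hypothesis is needed, and Bogart, Goodrick, and Woods \cite{BGW} proved the conjecture.

\subsection{Existing proofs}

For (a), the proof in \cite{W14} cuts $S_t$ into polyhedra and shows that their combinatorial types stabilize. It passes to cones by Brion's theorem \cite{Brion}, and then to fundamental parallelepipeds. It applies the base $t$ lemma of Chen, Li, and Sam \cite{CLS}, and finishes with the formula for the generating function of a parametric polyhedron \cite{VW}, which rests on Barvinok's cone decomposition \cite{Bar}. For (b), it combines that formula with the rationality theorem for Presburger sets \cite{W15}. The remaining properties are extracted from Property 4 by repeated use of L'H\^opital's rule and by Hadamard products.

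The proof in \cite{BGW} is built on top of this one. It bounds the quantifiers \cite{Good}, removes divisibility conditions, expands in base $t$, eliminates quantifiers, and uses Hermite normal forms to arrive at parametric polyhedra. It then appeals to \cite{CLS}, to Shen \cite{Shen}, and, for Property 4, to Theorem \ref{thm:woods}. More recently, Mansutti and Starchak \cite{MS} showed that quantifiers can be eliminated outright if integer division by polynomials in $t$ is added to the language.

\section{A Simpler Explanation}\label{sec2}

\subsection{Two examples}

\begin{example}\label{ex:triangle}
Let $S_t=\{\x\in\N^2:x_1+x_2\le t\}$. The coefficient of $\z^{\s}$ in $(1-\z^{\vec v})f(S_t)$ is zero unless exactly one of $\s$ and $\s-\vec v$ lies in $S_t$. If $\vec v$ is parallel to an edge of the triangle, this erases the interior and most of that edge. With one factor for each edge, only the corners are left:
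\[
(1-z_1)(1-z_2)(1-z_1z_2^{-1})f(S_t)=(1-z_1z_2^{-1})+z_1^{t+2}(z_2^{-1}-1)+z_2^{t+1}(z_1-1).
\]
\end{example}

Convexity plays no part in this cancellation, which works for any set that is periodic away from finitely many hyperplanes. If the periods grow with $t$, however, the corners that are left also grow.

\begin{example}\label{ex:semigroup}
Let $S_t=\{x\in\N:\exists y_1,y_2\in\N,\ x=ty_1+(t+1)y_2\}$. For $t\ge1$,
\[
(1-z^t)f(S_t)=1+z^{t+1}+z^{2(t+1)}+\cdots+z^{(t-1)(t+1)}.
\]
The number of terms is unbounded, but the exponents are less than $t^2$. Their pairs of base $t$ digits form the set $T_t=\{(i,i):0\le i<t\}$, which has a constant direction. So we cancel a second time: $(1-z_0z_1)f(T_t)=1-(z_0z_1)^t$. Putting $z_0=z$ and $z_1=z^t$ gives
\[
(1-z^{t+1})(1-z^t)f(S_t)=1-z^{t(t+1)}.
\]
\end{example}

The general proof follows Example \ref{ex:semigroup} step for step.

\subsection{Four tools}

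Since we cancel twice, we treat two coefficient rings together. Let $R$ be either $\Z$ or $\Z[t]$. Polynomials are compared by their values at large $t$, so each $p\in R$ has an absolute value $\abs p=\pm p\in R$. The threshold in ``for large $t$'' may depend on the formula under discussion, but never on the values of its variables. From now on, variables range over $\Z$.

\begin{definition}
An \emph{$R$-form} is an expression $\ell(\x)=\vec a\cdot\x+b$, with \emph{normal} $\vec a\in R^d$ and with $b\in\Z[t]$. An \emph{$R$-formula} is made by boolean operations and quantifiers from the \emph{atoms} $\ell\ge0$ and $n\mid\ell$, where $\ell$ is an $R$-form and the \emph{modulus} $n\in R$ is positive. It has \emph{bounded quantifiers} if each quantified variable $w$ is restricted to a range $\abs w\le B$ with $B\in R$. Sets $S_t\subseteq\Z^d$ form an \emph{$R$-family} if one $R$-formula defines them for all large $t$.
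\end{definition}

Every parametric Presburger family is a $\Z[t]$-family, and those in Theorem \ref{thm:woods}(b) are $\Z$-families. Note that $b$ may involve $t$ even when $R=\Z$.

The first tool says that a definable set is periodic away from finitely many hyperplanes.

\begin{theorem}[Shifting]\label{thm:shift}
Let $F(\x)$ be an $R$-formula with bounded quantifiers. There are a positive $N\in R$ and finitely many $R$-forms $\ell_i(\x)=\vec a_i\cdot\x+b_i$, which include the coordinates $x_1,\ldots,x_d$, with the following property. For large $t$, if $\s\in\Z^d$ and $\vec v\in N\Z^d$ satisfy
\begin{equation}\label{eq:shift}
\vec a_i\cdot\vec v=0\quad\text{or}\quad\abs{\ell_i(\s)}>N+\abs{\vec a_i\cdot\vec v}\qquad\text{for each }i,
\end{equation}
then $F(\s)$ and $F(\s-\vec v)$ have the same truth value.
\end{theorem}

We call the $\ell_i$ the \emph{walls} of $F$. Both of the next two tools follow from Shifting.

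\begin{theorem}[Bounding]\label{thm:bound}
Every $R$-formula is equivalent, for large $t$, to an $R$-formula with bounded quantifiers. In particular, the truth value of a $\Z$-formula without free variables is eventually periodic in $t$.
\end{theorem}

\begin{theorem}[Differencing]\label{thm:diff}
Let $S_t\subseteq\Z^d$ be defined by an $R$-formula with bounded quantifiers. There are $K\in R$ and a finite product $D$ of binomials $1-\z^{\vec v}$, with $\vec v\in R^d$ nonzero, such that the following holds for large $t$. If $\z^{\s}$ has a nonzero coefficient in $Df(S_t)$, then $\abs{\ell_i(\s)}\le K$ for some $d$ walls $\ell_i$ whose normals are linearly independent over $R$.
\end{theorem}

The last tool changes the ring. Call a family \emph{polynomially bounded} if it lies in $[-M,M]^d$ for some $M\in\Z[t]$.

\begin{theorem}[Digits]\label{thm:digits}
Let $S_t\subseteq\Z^d$ be a polynomially bounded $\Z[t]$-family. There are $h\ge1$ and a $\Z$-family $T_t\subseteq\Z^{dh}$ such that, for large $t$, the linear map
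\[
\psi_t:(x_{ij})_{1\le i\le d,\ 0\le j<h}\longmapsto\Big(\sum_j x_{ij}t^j\Big)_{1\le i\le d}
\]
restricts to a bijection from $T_t$ to $S_t$.
\end{theorem}

\begin{remark}
We prove all four tools, but three are known in substance. Shifting is the observation behind Cooper's elimination procedure \cite{Cooper}. Bounding is due to Weispfenning \cite{Weis}, Lasaruk and Sturm \cite{LS}, and Goodrick \cite{Good}, and we use Weispfenning's substitution. Digits is the method of \cite[Lemma 3.2]{CLS}, which was carried under quantifiers in \cite{BGW}.

The fact that $1-\z^{\vec v}$ annihilates a series invariant under translation by $\vec v$ is familiar from proofs of Brion's theorem; see \cite{BHS}. Differencing applies this fact locally, to the definable set itself. We have not seen it used in this way, and it is what replaces all of the polyhedral geometry in \cite{W14,BGW}. It also lets us postpone the base $t$ expansion until every variable is bounded.
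\end{remark}

\section{Results}\label{sec3}

\begin{definition}
A family of series $f_t$ is \emph{short} if, for large $t$,
\begin{equation}\label{eq:short}
(1-\z^{\vec b_1(t)})\cdots(1-\z^{\vec b_k(t)})\,f_t=\sum_{j=1}^n\alpha_j(t)\,\z^{\vec q_j(t)},
\end{equation}
where the $\vec b_i\in\Z[t]^d$ are nonzero, $\vec q_j\in\Q[t]^d$, the functions $\alpha_j:\N\to\Z$ are periodic, and $\vec q_j(t)\in\Z^d$ whenever $\alpha_j(t)\ne0$.
\end{definition}

Sums and differences of short families are short, as one sees by taking a common denominator.

\begin{theorem}\label{thm:short}
If $S_t\subseteq\Z^d$ is a $\Z[t]$-family, then $f(S_t)$ is short.
\end{theorem}

\begin{theorem}\label{thm:main}
Every $\Z[t]$-family in $\N^d$, and so every parametric Presburger family, has Properties 1, 2, 3, 3a, 3b, and 4.
\end{theorem}

This contains both parts of Theorem \ref{thm:woods}. It also gives the theorem of \cite{BGW} for families in $\Z^d$: to obtain Properties 1 through 3b there, replace each coordinate by its positive and negative parts.

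Admitting quantifiers shortens the last stage of the proof, because questions about maxima and finiteness become questions about whether another family is empty. For this reason we neither need nor reprove the implications among the properties for arbitrary families \cite[Theorem 3.3]{W14}.

\section{Proofs}\label{sec4}

We prove the four tools first, and then the two results.

\subsection{Proof of Theorem \ref{thm:shift}}

Write each form occurring in an atom of $F$ as $\ell_i(\x)+g_i(\vec w)$, where $g_i$ collects the terms in the quantified variables $\vec w$. The walls are these $\ell_i$, together with the coordinates. Choose a positive $N\in R$ that is a multiple of every modulus and that bounds every $\abs{g_i(\vec w)}$ as $\vec w$ runs over its range.

Fix $\vec w$ in its range, and move from $\s$ to $\s-\vec v$. No divisibility atom changes, because $\vec v\in N\Z^d$. The value $\ell_i(\s)+g_i(\vec w)$ decreases by $\vec a_i\cdot\vec v$. By (\ref{eq:shift}), this amount is either zero or smaller in absolute value than $\ell_i(\s)+g_i(\vec w)$, so no inequality changes either. Since every atom keeps its truth value for every $\vec w$, so does $F$.

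\subsection{Proof of Theorem \ref{thm:bound}}

Writing $\forall$ as $\neg\exists\neg$ and working from the inside out, it suffices to treat $\exists y\,F(\x,y)$, where $F$ has bounded quantifiers. Apply Theorem \ref{thm:shift} to $F$. List the walls that involve $y$ as $c_iy+g_i(\x)$, changing signs so that $c_i>0$. One of them is $y$ itself.

Suppose that $F(\x,y)$ holds, and choose such a $y$ with $\abs y$ minimal. Then $\abs{c_iy+g_i(\x)}\le N+c_iN$ for some $i$. Otherwise $\abs y>2N$, and (\ref{eq:shift}) holds for $\vec v=(\vec 0,\pm N)$, so that both $y-N$ and $y+N$ are solutions, contradicting minimality. Therefore $\exists y\,F(\x,y)$ is equivalent to
\[
\bigvee_i\ \exists\,\abs w\le N+c_iN\ \left[\ c_i\mid w-g_i(\x)\ \ \wedge\ \ F\Big(\x,\frac{w-g_i(\x)}{c_i}\Big)\right].
\]
In the $i$th copy of $F$, clear the fractions by multiplying every form and every modulus by $c_i$. The result is an $R$-formula with bounded quantifiers.

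If $R=\Z$, the bounds are constants, so the quantifiers are finite conjunctions and disjunctions. With no free variables, what remains is a boolean combination of statements $b(t)\ge0$ and $n\mid b(t)$, with $n$ constant. Each of these is eventually periodic.

\subsection{Proof of Theorem \ref{thm:diff}}

Take $N$ and the walls $\ell_i$ from Theorem \ref{thm:shift}. Call a set $I$ of indices \emph{deficient} if the normals $\vec a_i$, $i\in I$, have rank less than $d$. For each deficient $I$, choose a nonzero $\vec v_I\in NR^d$ orthogonal to these normals. With $I$ running over the deficient sets, put
\[
D=\prod_I(1-\z^{\vec v_I})\qquad\text{and}\qquad K=N+\sum_{i}\sum_I\abs{\vec a_i\cdot\vec v_I}.
\]
Given a large $t$ and a point $\s\in\Z^d$, let $I=\{i:\abs{\ell_i(\s)}\le K\}$. We must show that if this $I$ is deficient, then the coefficient of $\z^{\s}$ in $Df(S_t)$ is zero.

Let $\chi_t$ be the indicator function of $S_t$. Expanding all factors of $D$ except $1-\z^{\vec v_I}$ exhibits the coefficient as a signed sum of differences
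\[
\chi_t(\s-\vec u)-\chi_t(\s-\vec u-\vec v_I),
\]
where each $\vec u$ is a sum of some of the $\vec v_J$ with $J\ne I$. For $i\in I$ we have $\vec a_i\cdot\vec v_I=0$. For $i\notin I$ we have
\[
\abs{\ell_i(\s-\vec u)}>K-\sum_{J\ne I}\abs{\vec a_i\cdot\vec v_J}\ge N+\abs{\vec a_i\cdot\vec v_I}.
\]
So every one of these differences vanishes, by Theorem \ref{thm:shift}.

\subsection{Proof of Theorem \ref{thm:digits}}

Take a formula for $S_t$ with bounded quantifiers, and conjoin the bounds $\abs{x_i}\le M$. While the variables are within their bounds, each form satisfies $\abs\ell\le B$ for some $B\in\Z[t]$. So we may replace each atom $n\mid\ell$ by $\exists\,\abs w\le B\ (nw=\ell)$. Writing out all the bounds as inequalities, we now have a formula whose atoms are all inequalities.

Choose $h\ge1$ so that $t^h$ exceeds all the bounds. Nothing changes if every variable, free or quantified, is confined to $[-t^h,t^h)$. An integer $y$ in this interval has a unique expansion
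\[
y=y_0+y_1t+\cdots+y_{h-1}t^{h-1},\qquad 0\le y_0,\ldots,y_{h-2}<t,\quad -t\le y_{h-1}<t.
\]
Replace every variable by its digits, subject to these constraints, which are $\Z$-formulas. The resulting formula defines a set $T_t$ that $\psi_t$ maps bijectively to $S_t$. Each of the old atoms has become
\[
\lambda_0+\lambda_1t+\cdots+\lambda_et^e\ge0,
\]
where the $\lambda_j$ are affine functions of the digits with constant integer coefficients.

We convert such an inequality to a $\Z$-formula by induction on $e$, the case $e=0$ being immediate. The digit constraints give $\abs{\lambda_0}\le Ct$ for some constant $C\in\N$. An integer $A$ is nonnegative exactly when $\lfloor A/t\rfloor$ is. Splitting into cases according to the carry $c=\lfloor\lambda_0/t\rfloor$, the inequality is therefore equivalent to
\[
\bigvee_{c=-C}^{C}\Big[\ ct\le\lambda_0<(c+1)t\ \ \wedge\ \ (c+\lambda_1)+\lambda_2t+\cdots+\lambda_et^{e-1}\ge0\ \Big].
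\]
The first condition in the brackets is a $\Z$-formula, and the induction hypothesis applies to the second.

\subsection{Proof of Theorem \ref{thm:short}}

By Theorem \ref{thm:bound}, Differencing applies to every $R$-family. We write its product, fully expanded, as $D=\sum_{\vec u}\pm\z^{\vec u}$, a finite sum with $\vec u\in R^d$.

\medskip\noindent\textbf{Step 1: $\Z$-families.} We show that (\ref{eq:short}) holds with constant vectors $\vec b_i$. Apply Theorem \ref{thm:diff} with $R=\Z$, so that $D$ and $K$ do not depend on $t$. Every exponent $\s$ in $Df(S_t)$ solves a system of $d$ equations $\ell_i(\s)=\kappa_i$, where the matrix is constant and invertible and the $\kappa_i$ are integers in $[-K,K]$. There are finitely many such systems, and each has a unique solution in $\Q[t]^d$.

Let $\vec q_1,\ldots,\vec q_n$ be the distinct solutions. Their values are distinct for large $t$, so
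\[
Df(S_t)=\sum_j\alpha_j(t)\,\z^{\vec q_j(t)},\qquad\text{where}\quad\alpha_j(t)=\sum_{\vec u}\pm\chi_t\big(\vec q_j(t)-\vec u\big)
\]
and the indicator function $\chi_t$ of $S_t$ is zero off $\Z^d$. If $F$ defines $S_t$, then $\chi_t(\vec q_j(t)-\vec u)$ is the truth value of $\exists\x\,[F(\x)\wedge\x=\vec q_j(t)-\vec u]$. After clearing denominators, this is a $\Z$-formula without free variables. By Theorem \ref{thm:bound}, each $\alpha_j$ eventually agrees with a periodic function.

\medskip\noindent\textbf{Step 2: polynomially bounded $\Z[t]$-families.} Take $T_t$ from Theorem \ref{thm:digits}. Since $T_t$ is finite, Step 1 gives an identity (\ref{eq:short}) for $f(T_t)$ between Laurent polynomials in variables $z_{ij}$. Substitute $z_{ij}=z_i^{t^j}$. This applies $\psi_t$ to every exponent, and so turns $f(T_t)$ into $f(S_t)$. Polynomial exponents remain polynomial. Each constant vector $\vec b\ne\vec 0$ becomes $\psi_t(\vec b)\in\Z[t]^d$, which is nonzero because its coefficients are the entries of $\vec b$. Hence $f(S_t)$ is short.

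\medskip\noindent\textbf{Step 3: all $\Z[t]$-families.} Apply Theorem \ref{thm:diff} with $R=\Z[t]$. Every exponent $\s$ in $Df(S_t)$ solves a system $\ell_i(\s)=\kappa_i$ with $\abs{\kappa_i}\le K$, whose matrix is one of finitely many nonsingular matrices over $\Z[t]$. For large $t$, the determinant is a nonzero integer. By Cramer's rule, all these exponents lie in a box $Q_t=[-M,M]^d$ with $M\in\Z[t]$. So we may discard all terms outside $Q_t$ from $Df(S_t)=\sum_{\vec u}\pm f(S_t+\vec u)$, which gives
\[
Df(S_t)=\sum_{\vec u}\pm f\big((S_t+\vec u)\cap Q_t\big).
\]
Each summand is short by Step 2. Thus $Df(S_t)$ is short, and since $D$ is a product of binomials of the allowed kind, so is $f(S_t)$.

\subsection{Proof of Theorem \ref{thm:main}}

The use of a least monomial, the formula for the set of maximizers, and the final integrality argument below are taken from \cite{W14}. The exponential substitution is standard; compare \cite{Bar}.

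\medskip\noindent\textbf{Property 4:} Start from (\ref{eq:short}) with $f_t=f(S_t)$. Multiplying both sides by $-\z^{-\vec b_i}$ replaces $\vec b_i$ by $-\vec b_i$, so we may assume that every $\vec b_i(t)$ is lexicographically positive for large $t$. On each residue class modulo a common period of the $\alpha_j$, these coefficients are constant. This is Property 4. (The series $f(S_t)$ converges when all $\abs{z_i}<1$, so the identity also holds between functions.)

For the rest of the proof, we work with this identity on one residue class at a time. We collect terms so that the $\vec q_j$ are distinct and the $\alpha_j$ are nonzero.

\medskip\noindent\textbf{Properties 1 and 3:} If $S_t$ is empty, then the left side of (\ref{eq:short}) is zero. Otherwise $S_t\subseteq\N^d$ has a lexicographically least element $\s$. Since the $\vec b_i(t)$ are lexicographically positive, $\s$ is the least exponent on the left side. So for large $t$ in the class, $S_t$ is nonempty exactly when $n>0$, and then it contains the least of the $\vec q_j(t)$. The same index $j$ gives the least one for all large $t$.

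\medskip\noindent\textbf{Properties 3a and 3b:} Apply Property 3 to the $\Z[t]$-families
\[
\{\x\in S_t:\ \forall\vec y\ (\vec y\in S_t\Rightarrow\vec c\cdot\vec y\le\vec c\cdot\x)\}
\quad\text{and}\quad
\{(\x_1,\ldots,\x_k)\in S_t^k:\ \x_i\ne\x_j\text{ for }i\ne j\}.
\]

\medskip\noindent\textbf{Property 2:} The set $S_t$ is finite exactly when
\[
\{w\in\N:\ \forall\x\ (\x\in S_t\Rightarrow x_1+\cdots+x_d\le w)\}
\]
is nonempty. By Property 1, this condition is eventually periodic. Refine the period, and consider a class on which $S_t$ is eventually finite. Choose $\vec c\in\Z^d$ outside finitely many proper subspaces, so that no $\vec c\cdot\vec b_i$ is the zero polynomial. Substitute $z_i=e^{c_i\varepsilon}$ in (\ref{eq:short}) and compare the coefficients of $\varepsilon^k$:
\[
\abs{S_t}\,\prod_{i=1}^k\big(-\vec c\cdot\vec b_i(t)\big)=\frac1{k!}\sum_{j=1}^n\alpha_j\,\big(\vec c\cdot\vec q_j(t)\big)^k.
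\]
So $\abs{S_t}$ is a rational function of $t$, and we may write it as $p(t)+\rho(t)$ with $p\in\Q[t]$ and $\rho(t)\to0$. If $r$ is a common denominator for the coefficients of $p$, then $r\rho(t)$ is an integer tending to zero. Hence $\abs{S_t}=p(t)$ for large $t$ in the class. \qed

\end{document}
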